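\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title[Non-monotonicity of affine quermassintegrals]
{An elementary proof of the non-monotonicity of affine quermassintegrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lutwak conjectured in 1988 that the normalized affine quermassintegrals
\(I_{k,-n}(K)^{1/k}\) of a convex body \(K\subset\R^n\) are non-increasing in
\(k\). Chen, Li and Wang recently disproved this. For \(1\le m<k\le n-1\) and
\(n>(m+2)(k+2)-2\), they found origin-symmetric \(C^2_+\) bodies with
\[
        I_{m,-n}(K)^{1/m}<I_{k,-n}(K)^{1/k}.
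\]

We give a short proof of their theorem in the same range. It uses the bodies
of revolution with support function \(1+\frac t3u_1^4\) on the unit sphere.
Every orthogonal projection of such a body is a lower-dimensional body of the
same family, so all the projection volumes come from one integral in one
variable. No harmonic analysis or Riemannian geometry is needed.
\end{abstract}

\maketitle

\section{Introduction}

For a convex body \(K\subset\R^n\), write \(B_K\) for the Euclidean ball about
the origin of the same volume, and \(P_FK\) for the orthogonal projection of
\(K\) onto a subspace \(F\). In the notation of Milman and Yehudayoff
\cite{MY}, the normalized affine quermassintegrals of \(K\) are
\begin{equation}\label{eq:I-def}
    I_{j,-n}(K)=
    \left(
      \frac{\int_{G_{n,j}}\vol_j(P_FK)^{-n}\,dF}
           {\int_{G_{n,j}}\vol_j(P_FB_K)^{-n}\,dF}
    \right)^{-1/n},\qquad 1\le j\le n,
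\end{equation}
where \(dF\) is the Haar probability measure on the Grassmannian \(G_{n,j}\).

Affine quermassintegrals were introduced by Lutwak \cite{Lutwak1984}, and their
affine invariance is due to Grinberg \cite{Grinberg}. With the exponent \(1\) in
place of \(-n\), one obtains the classical quermassintegrals, which are ordered
by the Alexandrov--Fenchel inequalities. Lutwak \cite{Lutwak1988} conjectured
that the same ordering holds in the affine setting:
\begin{equation}\label{eq:chain}
    I_{1,-n}(K)\ge I_{2,-n}(K)^{1/2}\ge\cdots\ge I_{n,-n}(K)^{1/n}=1;
\end{equation}
see also \cite[Problem 9.5]{Gardner}. Milman and Yehudayoff \cite{MY} proved
that every term of \eqref{eq:chain} is at least the last one. Chen, Li and Wang
\cite{CLW} established the whole chain for \(n=3\) and its first inequality for
\(n=4\), and showed by a separate argument that it fails in high dimensions.
The purpose of this note is to give a simpler proof of that last result,
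which is their main theorem.

\begin{theorem}[{Chen--Li--Wang \cite[Theorem 1.1]{CLW}}]\label{thm:main}
Suppose that \(1\le m<k\le n-1\) and \(n>(m+2)(k+2)-2\). Then some
origin-symmetric convex body \(K\subset\R^n\) of class \(C^2_+\) satisfies
\[
        I_{m,-n}(K)^{1/m}<I_{k,-n}(K)^{1/k}.
\]
In particular, \eqref{eq:chain} is false in these dimensions.
\end{theorem}

The proof in \cite{CLW} perturbs the support function of the ball by the zonal
spherical harmonic
\[
        Y(u)=u_1^4-\frac{6}{n+4}u_1^2+\frac{3}{(n+2)(n+4)}.
\]
It first derives a general second-variation formula from the Hessian formula
for volume, the integrated Bochner identity, an average of gradients over
flags, and uniform remainder estimates. It then computes the \(L^2\) norms of
\(Y\) and of its Radon transforms.

We avoid these steps by giving up harmonicity and keeping only the monomial
\(u_1^4\). For \(d\ge1\) and \(0\le t<1\), let \(K_{d,t}\subset\R^d\) be the
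body with support function
\begin{equation}\label{eq:h-def}
        h_{d,t}(x)=|x|+\frac t3\,\frac{x_1^4}{|x|^3},\qquad h_{d,t}(0)=0.
\end{equation}
Unlike the bodies with support function \(1+tY\), these form a family that is
closed under projection: for \(F\in G_{n,j}\),
\[
        P_FK_{n,t}\ \text{ is congruent to }\ K_{j,\tau},
        \qquad \tau=t\,|P_Fe_1|^4 .
\]
So we need only the volume of \(K_{j,\tau}\), a polynomial in \(\tau\) that is
found by slicing, and two moments of \(|P_Fe_1|\). The outcome is
\begin{equation}\label{eq:final}
\begin{split}
    \log\frac{I_{m,-n}(K_{n,t})^{1/m}}{I_{k,-n}(K_{n,t})^{1/k}}
    &=\frac{4(n+1)(k-m)}{n(n+2)(n+4)(n+6)}\\
    &\qquad\times
      \left(\frac1{n+2}-\frac1{(m+2)(k+2)}\right)t^2+O(t^3),
\end{split}
\end{equation}
from which the theorem can be read off.

The idea of a quartic perturbation of the ball, and the use of the moments of
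\(|P_Fe_1|\), come from \cite{CLW}. To first order, the two terms that we drop
from \(Y\) only deform the ball into an ellipsoid, so the unstable direction is
the one found there. Indeed, \eqref{eq:final} agrees with their expansion once
their parameter \(t\) is replaced by \(t/3\). It is also known that projecting
a body of revolution rescales the variable in its support function; see, for
example, \cite{BHO}. What we add is the observation that, for
\eqref{eq:h-def}, this rescaling is just a change of \(t\), which makes a
general second-variation formula unnecessary. No result of \cite{CLW} or
\cite{BHO} is used below.

Section \ref{sec:pre} recalls standard facts about support functions and random
subspaces. Section \ref{sec:family} determines the projections and the volume
of \(K_{d,t}\), and Section \ref{sec:proof} deduces Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:pre}

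Let \(\kappa_j\) be the volume of the unit ball of \(\R^j\), with
\(\kappa_0=1\), and let \(x_1=\langle x,e_1\rangle\). All \(O\)-terms refer to
\(t\to0^+\), with constants that depend only on the dimensions.

We use the following facts from \cite[Sections 1.7 and 2.5]{Schneider}. A
convex, positively \(1\)-homogeneous function \(h\) on \(\R^d\) that is
positive off the origin is the support function of a convex body \(K\). The
support function of \(P_FK\), as a body in \(F\), is \(h|_F\). If \(h\) is
differentiable off the origin, then
\(\partial K=\{\nabla h(u):u\in\mathbb S^{d-1}\}\). The body \(K\) is of class
\(C^2_+\) if \(h\) is \(C^2\) off the origin and the Hessian \(D^2h(u)\) is
positive definite on \(u^\perp\) for all \(u\in\mathbb S^{d-1}\).

For \(F\in G_{n,j}\), put \(T(F)=|P_Fe_1|^2\in[0,1]\). Its moments are
\begin{equation}\label{eq:T-moments}
    \int_{G_{n,j}}T(F)^r\,dF
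    =\frac{j(j+2)\cdots(j+2r-2)}{n(n+2)\cdots(n+2r-2)},\qquad r=1,2,\dots
\end{equation}
To see this, let \(g\) be a standard Gaussian vector in \(\R^n\). By rotation
invariance, \(T\) has the law of \((g_1^2+\dots+g_j^2)/|g|^2\), and this ratio
is independent of \(|g|\). Hence the integral equals
\(\E(g_1^2+\dots+g_j^2)^r/\E|g|^{2r}\), and these two chi-square moments are
the numerator and denominator in \eqref{eq:T-moments}.

\section{A family of bodies closed under projection}\label{sec:family}

\begin{lemma}\label{lem:projection}
For \(0\le t<1\), the function \(h_{d,t}\) is the support function of an
origin-symmetric convex body \(K_{d,t}\), which is of class \(C^2_+\) when
\(d\ge2\). For each \(F\in G_{n,j}\), the projection \(P_FK_{n,t}\) is
congruent to \(K_{j,\,tT(F)^2}\).
\end{lemma}

\begin{proof}
The function \(h=h_{d,t}\) is even, \(1\)-homogeneous, and smooth and positive
off the origin. For \(d=1\) it is the support function of
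\([-1-\frac t3,1+\frac t3]\). Let \(d\ge2\). For a unit vector \(u\),
\begin{equation}\label{eq:gradient}
        \nabla h(u)=(1-tu_1^4)\,u+\tfrac43tu_1^3\,e_1 .
\end{equation}
Differentiating along a nonzero vector \(w\perp u\), we get
\[
        \langle D^2h(u)w,w\rangle=(1-tu_1^4)|w|^2+4tu_1^2w_1^2>0,
\]
while \(D^2h(u)u=0\) by homogeneity. Thus \(h\) is convex on every line that
misses the origin, and by continuity on every line. This proves the first
assertion.

Write \(P_Fe_1=T(F)^{1/2}e\) with a unit vector \(e\in F\). For nonzero
\(x\in F\) we have \(x_1=T(F)^{1/2}\langle x,e\rangle\), so
\[
        h_{n,t}(x)=|x|+\frac{tT(F)^2}{3}\,\frac{\langle x,e\rangle^4}{|x|^3}.
\]
In an orthonormal basis of \(F\) that starts with \(e\), this is
\(h_{j,\,tT(F)^2}\).
\end{proof}

\begin{lemma}\label{lem:volume}
For \(j\ge1\), the function \(v_j(t)=\vol_j(K_{j,t})/\kappa_j\) is a polynomial
on \([0,1)\), and
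\[
    v_j(t)=1+\frac{t}{j+2}-\frac{15(j-1)}{2(j+2)(j+4)(j+6)}\,t^2+O(t^3).
\]
\end{lemma}

\begin{proof}
Let \(j\ge2\). By \eqref{eq:gradient}, the boundary points whose outer unit
normal has first coordinate \(s\) form a sphere about the \(e_1\)-axis. Its
height and radius are
\[
        z(s)=s+\tfrac43ts^3-ts^5,\qquad \rho(s)=(1-ts^4)\sqrt{1-s^2}.
\]
Since \(z'(s)=1+4ts^2-5ts^4>0\) on \([-1,1]\), the slice of \(K_{j,t}\) at
height \(z(s)\) is a \((j-1)\)-dimensional ball of radius \(\rho(s)\). Hence
\[
        \vol_j(K_{j,t})=\kappa_{j-1}\int_{-1}^1\rho(s)^{j-1}z'(s)\,ds .
\]
This also holds for \(j=1\), when the body is \([z(-1),z(1)]\). In terms of the
probability measure
\(d\mu=\frac{\kappa_{j-1}}{\kappa_j}(1-s^2)^{(j-1)/2}\,ds\) on \([-1,1]\) and
its moments \(\beta_r=\int s^{2r}\,d\mu\), we obtain
\begin{align*}
    v_j(t)&=\int(1-ts^4)^{j-1}(1+4ts^2-5ts^4)\,d\mu(s)\\
    &=1+\big(4\beta_1-(j+4)\beta_2\big)t
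       +\frac{j-1}2\big((j+8)\beta_4-8\beta_3\big)t^2+O(t^3).
\end{align*}
Integrating the derivative of \(s^{2r-1}(1-s^2)^{(j+1)/2}\) over \([-1,1]\)
gives
\[
        (j+2r)\beta_r=(2r-1)\beta_{r-1},\qquad r\ge1 .
\]
So the two brackets equal \(\beta_1\) and \(-\beta_3\), and the same recursion
gives \(\beta_1=\frac1{j+2}\) and \(\beta_3=\frac{15}{(j+2)(j+4)(j+6)}\).
\end{proof}

\section{Proof of the counterexample}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take \(K=K_{n,t}\) with \(0<t<1\), and let \(R\) be the radius of \(B_K\). By
\eqref{eq:I-def} and Lemma \ref{lem:projection},
\begin{equation}\label{eq:reduction}
    \log I_{j,-n}(K)^{1/j}=-\log R-\frac1{nj}\log M_j,
    \qquad
    M_j=\int_{G_{n,j}}v_j\big(tT(F)^2\big)^{-n}\,dF .
\end{equation}
Lemma \ref{lem:volume} gives, as \(\tau\to0^+\),
\[
    v_j(\tau)^{-n}=1-\frac{n\tau}{j+2}
    +\frac n2\left(\frac{n+1}{(j+2)^2}
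       +\frac{15(j-1)}{(j+2)(j+4)(j+6)}\right)\tau^2+O(\tau^3).
\]
Substitute \(\tau=tT(F)^2\), which lies in \([0,t]\), and integrate using
\eqref{eq:T-moments} with \(r=2\) and \(r=4\). With \(N=(n+2)(n+4)(n+6)\), this
yields
\[
    M_j=1-\frac{jt}{n+2}
    +\frac{j}{2N}\left((n+1)\frac{(j+4)(j+6)}{j+2}+15(j-1)\right)t^2+O(t^3).
\]
Now take logarithms and apply the identity
\(\frac{(x+4)(x+6)}{x+2}=x+8+\frac8{x+2}\) at \(x=j\) and at \(x=n\):
\begin{align*}
    \frac{\log M_j}{j}
    &=-\frac t{n+2}+\frac{t^2}{2N}
      \left((n+1)\frac{(j+4)(j+6)}{j+2}+15(j-1)
            -j\,\frac{(n+4)(n+6)}{n+2}\right)+O(t^3)\\
    &=-\frac t{n+2}+\frac{8n-7}{2N}\,t^2
      +\frac{4(n+1)}{N}\left(\frac j{n+2}+\frac1{j+2}\right)t^2+O(t^3).
\end{align*}
The radius \(R\) and the first two terms of the last line do not depend on
\(j\). Subtracting \eqref{eq:reduction} for \(j=k\) from \eqref{eq:reduction}
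for \(j=m\) therefore leaves
\[
    \log\frac{I_{m,-n}(K)^{1/m}}{I_{k,-n}(K)^{1/k}}
    =\frac{4(n+1)(k-m)}{nN}
      \left(\frac1{n+2}-\frac1{(m+2)(k+2)}\right)t^2+O(t^3),
\]
which is \eqref{eq:final}. By hypothesis \(k>m\) and \(n+2>(m+2)(k+2)\), so the
right-hand side is negative for all small \(t>0\). The body \(K\) is
origin-symmetric and of class \(C^2_+\) by Lemma \ref{lem:projection}, and the
proof is complete.
\end{proof}

\end{document}
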